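\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\scg}{\mbox{ :-- }}
\newcommand{\ms}{\mathit{ms}}
\newcommand{\dms}{\mathit{dms}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\post}{post}

\title{LP-Based Termination Analysis for Monotonicity Constraints:\\
Subsuming MCNP in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time termination test for systems of monotonicity constraints over the integers. Codish, Gonopolskiy, Ben-Amram, Fuhs and Giesl introduced a class MCNP of terminating systems, proved that it lies in NP, and searched for its proofs with a SAT solver. We define a strictly larger class, MCP, and show that it lies in P, although membership in MCNP itself is NP-hard. The algorithm uses linear programming and returns a ranking structure. It covers all the multiset orders and tags of MCNP, and also its size-change predecessor SCNP. We further treat level mappings whose elements are minima or maxima of up to $k$ arguments. These can be subsumed in time $N^{O(k)}$ on inputs of size $N$, and this exponent is optimal under the Exponential Time Hypothesis.
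\end{abstract}

\section{Introduction}

Automatic termination provers commonly replace a program by an abstraction whose termination is decidable. Their usefulness then depends on what the abstraction can express and on the cost of analyzing it. In size-change termination (SCT) \cite{LJB01}, a transition bounds the new values of well-founded data by the old ones. In a \emph{monotonicity-constraint system} (MCS), a transition may impose any order relations among old and new values, and the values may be arbitrary integers.

Termination is PSPACE-complete for both abstractions \cite{LJB01,BA11}, which has motivated the study of cheaper sufficient criteria. Ben-Amram and Codish \cite{BC08} identified an NP-complete subclass of SCT, called SCNP, in which termination follows from the descent of multisets of arguments. Codish et al.\ \cite{MCNP} carried this approach over to the integers. A proof in their class MCNP exhibits a ``high'' multiset that moves down and a ``low'' multiset that moves up and stays beneath it. They proved that MCNP is in NP and gave a SAT-based algorithm that succeeds exactly on MCNP.

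In this paper we show that the same proving power, and more, is available in deterministic polynomial time. We define a class MCP such that
\[
 \mathrm{MCNP}\ \subsetneq\ \mathrm{MCP}\ \subseteq\ \{\text{terminating systems}\}
 \qquad\text{and}\qquad \mathrm{MCP}\in\mathrm{P}.
\]
The passage to a larger class is necessary unless $\mathrm P=\mathrm{NP}$, since we also prove that MCNP is NP-hard. The hardness comes from restrictions on the form of a proof which play no part in its soundness. Consider the system with three rules, one for each two-element set $A\subseteq\{1,2,3\}$:
\begin{equation}\label{eq:example}
 g_A=\ p(\bar h,\bar l)\scg
 \bigwedge_{i,\ k\in A}(h_i>h'_k\ \wedge\ l'_k>l_i)\ \wedge\
 \bigwedge_{i\ne k}h_i\ge l_k\,;\ \ p(\bar h',\bar l').
\end{equation}
Every step decreases $\min(h_1,h_2,h_3)$. Moreover, $h_1$ is bounded from below by $\max(l_2,l_3)$, which never decreases, and similarly for $h_2$ and $h_3$. So the system terminates. An MCNP proof, however, must bound the whole high set by a single low set. Here that would require two disjoint sets of indices which both meet every $A$, and there are none.

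Our solution rests on three changes to the form of a proof. (1) Each high argument may have a lower bound of its own. (2) Arguments may occur with multiplicities. Comparisons in the multiset orders then become fractional matching problems, and multiplicities also do the work of tags in these orders. (3) Instead of choosing one level mapping for a whole strongly connected component, we compute the pairs of rules that cannot both be used infinitely often, and combine this information afterwards. After these changes, each remaining search problem has a greatest solution, which a fixed-point iteration or a sequence of linear programs (LPs) can find.

It is natural to ask whether richer ranking functions can be subsumed as well, in particular nested minima and maxima. We give matching upper and lower bounds for this question. We also show that the criterion obtained from MCNP by allowing case splits cannot be subsumed in polynomial time unless $\mathrm P=\mathrm{NP}$.

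Sect.~\ref{sec:prelim} recalls the definitions, and Sect.~\ref{sec:conflicts} develops the new termination argument. Sect.~\ref{sec:mcp} states the main theorem and characterizes multiset comparisons. Sect.~\ref{sec:alg} presents the algorithm, and Sect.~\ref{sec:limits} the extension and the lower bounds. The proofs are collected in Appendix~\ref{app:proofs}.

\medskip\noindent\emph{Related work.}
The closest polynomial-time method is the SCP algorithm of Ben-Amram and Lee \cite{BL07} for SCT. Its \emph{thread preservers} are closed under union and are computed as greatest fixed points; our treatment of the max and min orders follows this idea. For the equivalent infinite-descent condition on cyclic proofs, Cohen et al.\ study complete algorithms \cite{CJPR24} and fast incomplete ones \cite{CRS25}. To our knowledge, no polynomial-time test was previously known to accept all of SCNP or MCNP. Both \cite{BC08} and \cite{MCNP} compare multisets by letting arguments cover one another. Thiemann et al.\ \cite{TAN12} show that deciding the existence of such a cover is NP-complete for general pairs of orders; our covers are fractional. LP solutions that are strict on as many transitions as possible are a standard tool for lexicographic \emph{linear} ranking functions \cite{ADFG10,BG14}. Ranking functions in min-max form are due to Lee \cite{Lee09}; see also \cite{BL09}.

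\section{Monotonicity-Constraint Systems and the Class MCNP}\label{sec:prelim}

The notions of this section come from \cite{MCNP}, except that we name the two halves of a level mapping separately and allow repetitions in them.

\begin{definition}[MCS, run]
An MCS $\GG$ is a finite set of rules $g=p(\bar x)\scg\pi;\,q(\bar y)$. Here $p$ and $q$ are \emph{program points} of fixed arities, $\bar x,\bar y$ list distinct variables, and $\pi$ is a conjunction of inequalities $u>v$ and $u\ge v$ between these variables. A \emph{state} is a program point with an integer for each argument position. A \emph{step} by $g$ leads from a state at $p$ to a state at $q$ whose values together satisfy $\pi$. A \emph{run} is a sequence of consecutive steps, and $\GG$ \emph{terminates} if all its runs are finite.
\end{definition}

We write $N$ for the size of $\GG$, $m$ for its number of rules, $n$ for the largest arity, and $M$ for the sum of the arities. The rules are the arcs of a directed graph on the program points. A \emph{cycle} is a non-empty closed walk, not necessarily simple. A \emph{strongly connected subsystem} is a non-empty set of rules forming a strongly connected graph, and an SCC is a maximal one. Unsatisfiable rules can be detected and deleted in polynomial time, so we assume that there are none. For a given $\pi$, we abbreviate $\pi\models u\ge v$ by $u\unrhd v$ and $\pi\models u>v$ by $u\rhd v$. Both relations are computed by reachability in the graph of $\pi$.

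\begin{definition}[multiset types]
Let $X,Y$ be finite non-empty multisets of integers. We put $X\succsim^{\max}Y$ if $\max X\ge\max Y$, and $X\succsim^{\min}Y$ if $\min X\ge\min Y$. We put $X\succsim^{\ms}Y$ if $X=Y$ or, at the largest value whose multiplicities differ, $X$ has more copies. We put $X\succsim^{\dms}Y$ if $X=Y$ or, at the smallest value whose multiplicities differ, $Y$ has more copies. Strict parts are written $\succ^\mu$. For a multiset of type $\mu\in\{\max,\min,\ms,\dms\}$, let
\[
 \lo X=\begin{cases}\max X&\text{if }\mu=\max,\\ \min X&\text{otherwise,}\end{cases}
 \qquad
 \hi X=\begin{cases}\min X&\text{if }\mu=\min,\\ \max X&\text{otherwise.}\end{cases}
\]
\end{definition}

On multisets of bounded size, each $\succsim^\mu$ is a total quasi-order, and the subset $\{X\mid\lo X\ge0\}$ is well-founded \cite[Lemma~14]{MCNP}.

\begin{definition}[measure]
A \emph{measure} $F$ of type $\mu$ assigns to each program point $p$ under consideration a finite non-empty multiset $F_p$ of pairs $(i,t)$, where $i$ is a position of $p$ and $t\in\{0,\dots,M-1\}$ is a \emph{tag}. Its value at a state $p(\bar x)$ is the multiset of the numbers $Mx_i+t$. The positions that occur in $F_p$ form its \emph{support} $\supp F_p$. The measure \emph{falls} on a rule $p(\bar x)\scg\pi;\,q(\bar y)$ if $\pi\models F_p(\bar x)\succsim^\mu F_q(\bar y)$, and \emph{falls strictly} if this holds with $\succ^\mu$. It \emph{rises} (strictly) if the reverse relation is entailed. It falls or rises on a set of rules if it does so on each of them.
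\end{definition}

\begin{definition}[level mapping, MCNP]\label{def:mcnp}
A \emph{level mapping} is a pair $(H,L)$ of measures without repeated positions, at least one of which has type max or min. It \emph{orients} a rule if $H$ falls and $L$ rises on it, and does so \emph{strictly} if, in addition, one of them is strict. The rule is \emph{bounded} if $\pi\models\lo H_p(\bar x)\ge\hi L_p(\bar x)$. A rule $g$ is an \emph{MCNP-anchor} for $(H,L)$ if every cycle through $g$ consists of oriented rules and contains a strictly oriented rule and a bounded rule. A system is in \emph{MCNP} if it can be emptied by repeatedly choosing a level mapping and deleting MCNP-anchors of the current system.
\end{definition}

The inequality $\lo H\ge\hi L$ says precisely that the multiset difference $H-L$ of \cite{MCNP} lies in the well-founded subset. As in the definitions of that paper, $\models$ denotes entailment. The covering conditions of its SAT encoding are slightly stronger for the types $\ms$ and $\dms$ (see Ex.~\ref{ex:half}). Our results hold for either reading of MCNP.

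\begin{definition}[anchor, ranking structure]
Let $\Phi$ map states to a quasi-order that has a designated well-founded subset. A rule $g$ is a $\Phi$-\emph{anchor} if, on every run of at least two steps that begins and ends with $g$, the function $\Phi$ never increases, decreases at least once, and takes a value in the well-founded subset at the source of some step. A \emph{ranking structure} is a tuple $\langle\Phi_1,\dots,\Phi_r\rangle$ such that deleting the $\Phi_1$-anchors, then the $\Phi_2$-anchors of the remaining system, and so on, leaves no rule.
\end{definition}

A system with a ranking structure terminates \cite[Thm.~9]{MCNP}.

\section{Ranking Structures from Conflicting Rules}\label{sec:conflicts}

Throughout this section, $\CC$ is a strongly connected subsystem. Its \emph{mirror image} $\CC^-$ is obtained by reversing all inequalities. The runs of $\CC^-$ are those of $\CC$ with all values negated.

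\subsection{Floors and conflicts}

We first detach the lower bounds from the quantity that descends.

\begin{definition}[floor, grounded]
A \emph{floor} of $\CC$ is a function $\lambda$ on states which does not decrease in any step of $\CC$ and has, for some non-empty sets $L_p$ of positions, one of the two forms
\[
 p(\bar x)\mapsto\max_{i\in L_p}x_i\qquad\text{or}\qquad p(\bar x)\mapsto\min_{i\in L_p}x_i .
\]
Let $b=p(\bar x)\scg\pi;\,q(\bar y)$ be in $\CC$. A non-empty set $A$ of positions of $p$ is \emph{grounded at} $b$ if $\pi\models\max_{i\in A}x_i\ge\lambda(p(\bar x))$ for some floor $\lambda$.
\end{definition}

\begin{definition}[witness, conflict]\label{def:conflict}
Let $s,b\in\CC$, possibly equal, and let $p$ be the source of $b$. A \emph{witness} for $(s,b)$ in $\CC$ is a measure $H$ that falls on $\CC$, falls strictly on $s$, and satisfies the following.
\begin{enumerate}
\item If $H$ has type max, then $\supp H_p$ is grounded at $b$.
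\item Otherwise, $\{i\}$ is grounded at $b$ for every $i\in\supp H_p$.
\end{enumerate}
The pair $(s,b)$ is a \emph{conflict} of $\CC$ if it has a witness in $\CC$ or in $\CC^-$.
\end{definition}

\begin{example}
In system (\ref{eq:example}), the function $\max_{k\ne i}l_k$ is a floor that grounds $\{h_i\}$ at every rule. Hence the measure $\{h_1,h_2,h_3\}$ of type min is a witness for every pair of rules.
\end{example}

A run cannot use both rules of a conflict infinitely often. The next lemma gives this fact in a form that lets us combine several conflicts.

\begin{lemma}\label{lem:rank}
A conflict $(s,b)$ of $\CC$ determines a function $\rho$ from states to a well-ordered set which does not increase in any step of $\CC$, and which is strictly smaller at the end than at the beginning of every finite run of $\CC$ that uses both $s$ and $b$.
\end{lemma}

\begin{lemma}\label{lem:level}
If a level mapping orients all rules of $\CC$, orients $s$ strictly, and makes $b$ bounded, then $(s,b)$ is a conflict of $\CC$.
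\end{lemma}

\subsection{Removable rules}

An MCNP-anchor $g$ comes with a set of strict rules and a set of bounded rules, each of which meets all cycles through $g$. We avoid guessing these sets by allowing the second to depend on a member of the first.

\begin{definition}[cut, removable]
A set $X\subseteq\CC$ is a \emph{cut} for $g\in\CC$ if it meets every cycle of $\CC$ through $g$. Let $R_\CC(s)$ be the set of all $b$ such that $(s,b)$ is a conflict of $\CC$. The rule $g$ is \emph{removable} in $\CC$ if
\[
 \{\,s\in\CC\mid R_\CC(s)\text{ is a cut for }g\,\}\quad\text{is a cut for }g .
\]
\end{definition}

A set $X$ is a cut for $g$ exactly when $g\in X$ or $g$ lies on no cycle of $\CC\setminus X$. Once the conflicts are known, removability is therefore decided by at most $m+1$ reachability tests.

\begin{lemma}\label{lem:removable}
Let $g\in\CC$.
\begin{enumerate}
\item If $g$ is an MCNP-anchor of $\CC$, then it is removable in $\CC$.
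\item If $g$ is removable in $\CC$, then it is a $\Psi$-anchor of $\CC$, where $\Psi$ is the tuple of the functions of Lemma~\ref{lem:rank} for all conflicts of $\CC$, ordered componentwise.
\item If $g$ is removable in $\CC$, then it is removable in every strongly connected $\CC'$ with $g\in\CC'\subseteq\CC$.
\end{enumerate}
\end{lemma}

\section{The MCP Problem}\label{sec:mcp}

\begin{definition}[MCP]
An MCS is in \emph{MCP} if each of its strongly connected subsystems has a removable rule.
\end{definition}

\begin{theorem}[main theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item Every system in MCP has a ranking structure, and hence terminates.
\item MCP properly contains MCNP.
\item MCP is in P. A ranking structure for a system in MCP, described by witnesses and their floors, can be computed in polynomial time.
\end{enumerate}
\end{theorem}

The theorem also applies to size-change graphs, that is, to rules whose constraints all have the form $x_i>y_j$ or $x_i\ge y_j$, interpreted over the natural numbers. Such a system is in SCNP \cite{BC08} if there is a sequence of mappings such that every rule falls strictly under one of them and weakly under all earlier ones. Each mapping assigns to the program points either constants or multisets of tagged positions, of one of the four types.

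\begin{corollary}\label{cor:scnp}
There is a polynomial-time algorithm that accepts every set of size-change graphs in SCNP, and accepts only sets that terminate over the natural numbers.
\end{corollary}

To prove part 3 of the theorem, we need exact conditions for a measure to fall. For the types max and min, these are the conditions of \cite{BC08,MCNP}. Extend $\unrhd$ and $\rhd$ to tagged variables as follows: $(x,t)\unrhd(y,t')$ if $x\rhd y$, or if $x\unrhd y$ and $t\ge t'$; and $(x,t)\rhd(y,t')$ if $x\rhd y$, or if $x\unrhd y$ and $t>t'$.

\begin{lemma}\label{lem:max}
Let $X,Y$ be non-empty multisets of tagged variables of a satisfiable $\pi$.
\begin{enumerate}
\item $\pi\models\max X\ge\max Y$ if and only if for each $v\in Y$ there is $u\in X$ with $u\unrhd v$.
\item $\pi\models\min X\ge\min Y$ if and only if for each $u\in X$ there is $v\in Y$ with $u\unrhd v$.
\item If all tags are $0$, then $\pi\models\max X\ge\min Y$ if and only if $u\unrhd v$ for some $u\in X$ and $v\in Y$.
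\end{enumerate}
Statements 1 and 2 also hold with $>$ and $\rhd$.
\end{lemma}

For the type $\ms$, we first trade tags for multiplicities and then describe entailment by a fractional cover. The type $\dms$ will follow by symmetry.

\begin{lemma}\label{lem:tags}
For every measure of type $\ms$ there is one with the same supports and all tags $0$ that orders every pair of states in the same way.
\end{lemma}

\begin{definition}[fractional cover]
Consider a rule $p(\bar x)\scg\pi;\,q(\bar y)$ and weights $w:\bar x\cup\bar y\to\mathbb N$. A \emph{fractional cover} consists of non-negative rationals $a_{xy}$, $r_x$ and $d_y$, for $x\in\bar x$ and $y\in\bar y$, such that $a_{xy}=0$ unless $x\unrhd y$, and
\begin{gather}
 w(x)=r_x+\sum_y a_{xy},\qquad w(y)=d_y+\sum_x a_{xy},\label{eq:flow}\\
 d_y>0\ \Longrightarrow\ r_x>0\text{ for some }x\text{ with }x\rhd y.\label{eq:imp}
\end{gather}
The cover is \emph{strict} if $r_x>0$ for some $x$.
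\end{definition}

Thus the weight of $y$ is either matched against an equal source weight, or absorbed by a strictly larger source variable that has some weight left over.

\begin{lemma}\label{lem:cover}
Let $\pi$ be satisfiable. Let $X$ contain $w(x)$ copies of each $x\in\bar x$, and let $Y$ contain $w(y)$ copies of each $y\in\bar y$. Then $\pi\models X\succsim^{\ms}Y$ if and only if there is a fractional cover, and $\pi\models X\succ^{\ms}Y$ if and only if there is a strict one.
\end{lemma}

\begin{example}\label{ex:half}
Let $\pi$ consist of $x_1\ge y_1$, $x_2\ge y_1$, $x_1>y_2$ and $x_2>y_3$, and let all weights be $1$. Take $a_{x_1y_1}=a_{x_2y_1}=r_{x_1}=r_{x_2}=\frac12$ and $d_{y_2}=d_{y_3}=1$. This is a strict cover, so $\pi\models\{x_1,x_2\}\succ^{\ms}\{y_1,y_2,y_3\}$. No cover in the sense of \cite[Sect.~4]{MCNP} exists, because the variable that covers $y_1$ weakly may cover nothing else.
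\end{example}

\section{An LP-Based MCP Algorithm}\label{sec:alg}

We present the algorithm from the top down. Sect.~\ref{sec:mainalg} reduces MCP to computing conflicts, Sect.~\ref{sec:finding} reduces this to a search for falling measures, and Sect.~\ref{sec:lp} gives the LPs for that search.

\subsection{Main algorithm}\label{sec:mainalg}

\noindent\textbf{Main Algorithm.} The input is an MCS $\GG$.
\begin{enumerate}
\item While $\GG$ contains a cycle:
\begin{itemize}
\item choose an SCC $\CC$ of $\GG$ and compute all its conflicts;
\item if no rule is removable in $\CC$, reject;
\item otherwise, record one witness for each conflict, with its floors, and delete the removable rules from $\GG$.
\end{itemize}
\item Accept, and return the recorded list.
\end{enumerate}

\begin{theorem}\label{thm:alg}
The algorithm accepts exactly the systems in MCP, and its output describes a ranking structure. It solves $O(m^3n)$ LPs, each with $O(mn^2)$ unknowns and with coefficients in $\{0,\pm1\}$. Its remaining work is also polynomial.
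\end{theorem}

\subsection{Finding conflicts}\label{sec:finding}

All searches are instances of the following lemma. Multiplicities are written in binary.

\begin{lemma}\label{lem:search}
Suppose we are given a strongly connected $\CC$, a type $\mu$, a set $W_p$ of allowed positions for each point $p$, and optionally a rule $s\in\CC$. Consider the measures of type $\mu$ that use only allowed positions and fall on $\CC$, strictly on $s$ if $s$ is given. In polynomial time one can decide whether such a measure exists and, if so, compute one whose supports contain those of all the others. For $\mu\in\{\ms,\dms\}$, at most $mn+1$ LPs answer this for all $s$ at once.
\end{lemma}

Applied to $\CC^-$, the lemma finds floors and so decides whether a set is grounded. For the types min, $\ms$ and $\dms$, a witness is then found by allowing only grounded positions at the source of $b$. For the type max we proceed in the opposite order: we compute the largest support first, and test whether it is grounded.

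\begin{lemma}\label{lem:conflicts}
The conflicts of $\CC$, with witnesses and floors, can be computed in polynomial time using $O(m^2n)$ LPs.
\end{lemma}

\subsection{An LP encoding}\label{sec:lp}

We describe the search of Lemma~\ref{lem:search} for the type $\ms$. Introduce an unknown weight $w_{p,i}\ge0$ for every position $i$ of every point $p$, with $w_{p,i}=0$ for $i\notin W_p$. For every rule $g$ from $p$ to $q$, introduce the non-negative unknowns $a^g_{xy},r^g_x,d^g_y$ of a fractional cover. Impose the equations (\ref{eq:flow}), reading $w(x_i)$ as $w_{p,i}$ and $w(y_j)$ as $w_{q,j}$. Call this homogeneous linear system $E$.

The implications (\ref{eq:imp}) are not linear, but they are preserved when solutions are added. We enforce them by the following loop.
\begin{enumerate}
\item For each unknown $u$ of $E$, introduce $t_u$ with $0\le t_u\le1$ and $t_u\le u$. Maximize $\sum_u t_u$ subject to $E$.
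\item If the solution violates (\ref{eq:imp}) for some $g$ and $y$, add the equation $d^g_y=0$ to $E$ and go back to step 1. Otherwise, scale the solution to integers and return it.
\end{enumerate}
The returned weights are the multiplicities of the measure, and the rules on which it falls strictly are those with some $r^g_x>0$. The covers can be kept as part of the certificate, so checking a certificate requires no LP solver.

\section{Extensions and Lower Bounds}\label{sec:limits}

We now ask in which directions Theorem~\ref{thm:main} can be strengthened. First, MCP cannot be replaced by MCNP in part 3 unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:nphard}
Membership in MCNP is NP-hard, even for systems that have one program point and belong to MCP.
\end{theorem}

Next we enrich the level mappings. Let $\GG^{(k)}$ be the system whose argument positions at $p$ are the terms $\min A$ and $\max A$, for all sets $A$ of between $1$ and $k$ positions of $p$. Each rule of $\GG^{(k)}$ contains all inequalities between two such terms that the corresponding rule of $\GG$ entails. Put
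\[
 \mathrm{MCNP}_k=\{\,\GG\mid\GG^{(k)}\in\mathrm{MCNP}\,\}.
\]
Identifying the terms $\min\{i\}$ and $\max\{i\}$ with the position $i$, we have $\mathrm{MCNP}_1=\mathrm{MCNP}$. For larger $k$ one can rank, for instance, by a minimum of maxima of $k$ arguments.

\begin{theorem}\label{thm:width}
Consider algorithms that, given $(\GG,k)$, accept whenever $\GG\in\mathrm{MCNP}_k$ and reject whenever $\GG$ does not terminate.
\begin{enumerate}
\item There is such an algorithm with running time $N^{O(k)}$.
\item There is none with running time polynomial in $N+k$, unless $\mathrm P=\mathrm{NP}$.
\item There is none with running time $f(k)N^{o(k)}$ for a computable $f$, unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
The lower bounds hold even if acceptance is required only for systems with one program point that are ranked by a single minimum of at most $N$ maxima, each of at most $k$ arguments.
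\end{theorem}

Finally, one may replace anchors by case splits, in the style of \cite{GTSS07}. After finding a level mapping with a strict rule and a bounded rule, one continues twice, once without the strict rules and once without the bounded ones. Call $\GG$ \emph{provable by splitting} if every strongly connected subsystem has a level mapping that orients all its rules, orients at least one strictly, and makes at least one bounded. Such systems terminate, by Lemmas~\ref{lem:rank} and~\ref{lem:level}. It is noted in \cite{MCNP} that splitting may generate exponentially many subproblems. No other method can achieve its power in polynomial time either, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:split}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm accepts all systems provable by splitting and rejects all non-terminating systems.
\end{theorem}

\section{Conclusion}

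Every system that has an MCNP or SCNP termination proof can be proved terminating in polynomial time, by a certificate of a slightly more general form. The result extends to nested minima and maxima of any fixed width, with an exponent that is optimal up to a constant factor under ETH. Our bounds concern worst-case complexity. We have not implemented the algorithm, and its practical performance relative to SAT solving remains to be measured.

\appendix
\section{Proofs}\label{app:proofs}

We begin with three observations that are used repeatedly.

\paragraph{Duality.}
Negating all elements reverses the multiset orders while exchanging max with min and $\ms$ with $\dms$. For a measure $F$, let $\bar F$ have the exchanged type and the tags $M-1-t$ in place of $t$. Its value at the negated state is obtained from that of $F$ by $v\mapsto M-1-v$. Let $\CC^t$ be $\CC^-$ with the source and target of each rule exchanged. Then $F$ rises on a rule of $\CC$ if and only if $\bar F$ falls on the corresponding rule of $\CC^-$. Likewise, $F$ falls on a rule of $\CC$ if and only if $\bar F$ falls on the corresponding rule of $\CC^t$. Both equivalences preserve strictness.

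\paragraph{Dropping tags.}
Let $F^*(p(\bar x))$ be the maximum of the $x_i$ with $i\in\supp F_p$ if $F$ has type max or $\ms$, and their minimum otherwise. If $F$ falls on a rule, then $F^*$ does not increase on it, and if $F$ rises, then $F^*$ does not decrease. Indeed, $X\succsim^{\ms}Y$ implies $\max X\ge\max Y$, $X\succsim^{\dms}Y$ implies $\min X\ge\min Y$, and the map $v\mapsto\lfloor v/M\rfloor$ is monotone.

\paragraph{Raising.}
Let $Z$ be a set of variables of $\pi$. Call $U\subseteq Z$ a \emph{top set} of $Z$ if no two members of $U$ are related by $\rhd$, and every $z\in Z$ with $z\unrhd u$ for some $u\in U$ belongs to $U$. Any solution of $\pi$ can then be changed so that the variables in $Z\setminus U$ keep their values, while those in $U$ share one value that exceeds all of these.

To see this, let $U_\ge$ and $U_>$ consist of the variables $v$ of $\pi$ with $v\unrhd u$, respectively $v\rhd u$, for some $u\in U$. Then $U_\ge\cap Z=U$ and $U_>\cap Z=\emptyset$. Give the variables in $U_\ge\setminus U_>$ a value $c$ larger than all current values, and shift those in $U_>$ by a common constant that takes them above $c$. Consider a constraint $v\ge v'$ or $v>v'$ of $\pi$. If $v'\in U_>$, then $v\in U_>$ and both are shifted. If $v'\in U_\ge\setminus U_>$, then $v\in U_\ge$, and $v\in U_>$ when the constraint is strict. Otherwise $v'$ is unchanged and $v$ has not decreased. In each case the constraint still holds.

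\subsection*{Conflicts and removable rules}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Negating all states if necessary, assume that the witness $H$ is in $\CC$. Let $\lambda$ be the pointwise minimum of the floors that establish its groundedness condition. Then $\lambda$ does not decrease in any step. Let $\Phi(\sigma)$ be the multiset $H(\sigma)$ with $M\lambda(\sigma)$ subtracted from each element. All four orders are invariant under translation, and lowering all elements does not increase a multiset. Hence $\Phi$ does not increase in any step, and decreases strictly in a step by $s$. By Def.~\ref{def:conflict}, at the source of a step by $b$ its value lies in the well-founded subset $\DD_+=\{X\mid\lo X\ge0\}$. Here we consider only multisets of size at most $\max_p|H_p|$.

The equivalence classes of $\DD_+$ are well-ordered. For a multiset $X$, let $\alpha(X)$ be the order type of the classes in $\DD_+$ strictly below $X$. Put $\tau(X)=(\alpha(X),1)$ if $X\in\DD_+$, and $\tau(X)=(\alpha(X),0)$ otherwise, and order these pairs lexicographically. Suppose $X\succ X'$. If $X'\in\DD_+$, then $\alpha(X)>\alpha(X')$. If $X'\notin\DD_+$, then $\alpha(X)\ge\alpha(X')$ and the second component of $\tau(X')$ is $0$. Equivalent multisets have the same image. So $\tau$ is monotone, and $\tau(X)>\tau(X')$ whenever $X\succ X'$ and at least one of the two lies in $\DD_+$.

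Let $\rho=\tau\circ\Phi$. A run from $\sigma$ to $\sigma'$ that uses $s$ and $b$ has $\Phi(\sigma)\succ\Phi(\sigma')$ and contains a state $\sigma''$ with $\Phi(\sigma'')\in\DD_+$. At least one of the relations $\Phi(\sigma)\succsim\Phi(\sigma'')\succsim\Phi(\sigma')$ is strict. Therefore $\rho(\sigma)>\rho(\sigma')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Let $(H,L)$ be the level mapping, and suppose first that $H$ falls strictly on $s$. Since $L$ rises on $\CC$, the function $L^*$ is a floor. At the source of a step by $b$, we have
\[
 L^*\le\lfloor(\hi L)/M\rfloor\le\lfloor(\lo H)/M\rfloor .
\]
The right-hand side is the largest argument in the support of $H$ if $H$ has type max, and the smallest one otherwise. So $H$ is a witness for $(s,b)$.

Otherwise $L$ rises strictly on $s$. On $\CC^-$, the measure $\bar L$ falls, strictly on $s$, and $\bar H$ rises. At the source of a step by $b$,
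\[
 \lo\bar L=M-1-\hi L\ \ge\ M-1-\lo H=\hi\bar H .
\]
By the first case, $\bar L$ is a witness in $\CC^-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removable}]
(1) Every rule of $\CC$ lies on a cycle through $g$, so the level mapping orients all of $\CC$. Let $S$ and $B$ be its sets of strictly oriented and of bounded rules. Both are cuts for $g$. By Lemma~\ref{lem:level}, $B\subseteq R_\CC(s)$ for every $s\in S$. Thus the set of rules $s$ for which $R_\CC(s)$ is a cut contains the cut $S$.

(2) A finite product of well-orders is well-founded, and $\Psi$ does not increase in any step of $\CC$. A run of at least two steps that begins and ends with $g$ traverses a cycle through $g$. This cycle contains a rule $s$ for which $R_\CC(s)$ is a cut, and so it also contains some $b\in R_\CC(s)$. The component of $\Psi$ that belongs to $(s,b)$ decreases during the run.

(3) Floors and measures restrict to $\CC'$, so $R_{\CC'}(s)\supseteq R_\CC(s)\cap\CC'$ for $s\in\CC'$. Also, if $X$ is a cut for $g$ in $\CC$, then $X\cap\CC'$ is one in $\CC'$. Apply this first to the sets $R_\CC(s)$ and then to the set of those $s$ for which $R_\CC(s)$ is a cut.
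\end{proof}

\subsection*{Multiset comparisons}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
All the conditions are clearly sufficient. For necessity in statement 1, suppose that $(y,t)\in Y$ has no $u\in X$ with $u\unrhd(y,t)$. Let $Z$ consist of $y$ and the variables of $X$. No $z\in Z$ satisfies $z\rhd y$, so $U=\{z\in Z\mid z\unrhd y\}$ is a top set. The elements of $X$ whose variable lies in $U$ have tags less than $t$. Raising $U$ gives a solution with $\max X<My+t$. In the strict version these tags are at most $t$, and we obtain $\max X\le My+t$. Statement 2 is dual.

For statement 3, suppose that no such pair exists. In any solution, add a large constant to all variables $z$ with $z\unrhd v$ for some $v\in Y$. The result is a solution with $\min Y>\max X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tags}]
Let $K=\max_p|F_p|$. Replace each occurrence of $(i,t)$ by $(K+1)^t$ copies of $(i,0)$. Fix a state and an integer $v$, and let $c_t\le K$ be the multiplicity of $Mv+t$ in the old value of the measure. The multiplicity of $Mv$ in the new value is $\sum_t c_t(K+1)^t$. Comparing two such numbers amounts to comparing their digits $c_t$, from the largest $t$ downwards. This is exactly the comparison that $\succsim^{\ms}$ makes on the block $Mv,\dots,Mv+M-1$.
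\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
In this proof we allow empty multisets, to which the definition of $\succsim^{\ms}$ applies unchanged. We use the fact that $\succsim^{\ms}$ is preserved and reflected by adding the same multiset to both sides.

Suppose that a cover exists. Multiplying all multiplicities by a positive integer does not affect the comparison, so we may assume that the cover is integral. In every solution of $\pi$, the numbers $a_{xy}$ pair a part of $X$ with a part of $Y$, and each element of the first part is at least its partner. By (\ref{eq:imp}), each unpaired element of $Y$ is strictly smaller than some unpaired element of $X$. Hence $X\succsim^{\ms}Y$, and the relation is strict if $X$ has an unpaired element.

For the converse we use induction on the size of $Z=\{z\mid w(z)>0\}$. If $Z=\emptyset$, the zero cover works and the strict relation is not entailed. Otherwise, let $T$ be the set of $z\in Z$ for which no $z'\in Z$ satisfies $z'\rhd z$. Since $\pi$ is satisfiable, $T$ is non-empty, and each $z\in Z\setminus T$ has some $z'\in T$ with $z'\rhd z$. The set $T$ is a top set of $Z$. For $Y'\subseteq T$, so is
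\[
 {\uparrow}Y'=\{z\in Z\mid z\unrhd y\text{ for some }y\in Y'\}\subseteq T .
\]
For a top set $U\subseteq T$, define its excess $e(U)=w(U\cap\bar x)-w(U\cap\bar y)$. Raising $U$ and comparing the multiplicities of the largest value shows that $e(U)\ge0$. Consequently, for $Y'\subseteq T\cap\bar y$,
\begin{equation}\label{eq:hall}
 w({\uparrow}Y'\cap\bar x)\ \ge\ w({\uparrow}Y'\cap\bar y)\ \ge\ w(Y').
\end{equation}
We apply the weighted form of Hall's theorem: if every set of consumers demands at most the total supply of its neighbours, then all demands can be met without exceeding any supply.

\emph{Case 1: some non-empty top set $U\subseteq T$ has $e(U)=0$.}
For $Y'\subseteq U\cap\bar y$ we have ${\uparrow}Y'\subseteq U$. By (\ref{eq:hall}), there are numbers $a_{xy}$ within $U$ that use up all target weights in $U$. As $e(U)=0$, they also use up all source weights in $U$. Let $X^\circ,Y^\circ$ be $X,Y$ without the variables in $U$. Take any solution and raise $U$. This leaves $X^\circ$ and $Y^\circ$ unchanged and makes the contributions of $U$ to $X$ and $Y$ equal. So $\pi\models X^\circ\succsim^{\ms}Y^\circ$, and strictly so if $\pi\models X\succ^{\ms}Y$. By induction there is a cover for these multisets, strict if required. Adding the numbers $a_{xy}$ found above completes it.

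\emph{Case 2: every non-empty top set $U\subseteq T$ has $e(U)>0$.}
The first inequality of (\ref{eq:hall}) is now strict for $Y'\ne\emptyset$. For a small rational $\varepsilon>0$, Hall's condition therefore holds with supplies $(1-\varepsilon)w(x)$. We obtain numbers $a_{xy}$ within $T$ that use up all target weights in $T$ and leave $r_x>0$ for every $x\in T\cap\bar x$. Outside $T$, put $r_x=w(x)$ and $d_y=w(y)$. For every $z\in T$, the set ${\uparrow}\{z\}$ has positive excess, so some $x\in T\cap\bar x$ satisfies $x\unrhd z$. Hence $T\cap\bar x\ne\emptyset$, and every $y\in Z\setminus T$ has some $x\in T\cap\bar x$ with $x\rhd y$. Thus (\ref{eq:imp}) holds and the cover is strict.
\end{proof}

\subsection*{The algorithm and the main theorem}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
By duality with $\CC^t$, it suffices to treat max and $\ms$. Call a measure \emph{admissible} if it meets the requirements of the lemma.

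For the type max, multiplicities are irrelevant. Start with $F_p=W_p\times\{0,\dots,M-1\}$ for every $p$. Delete $(j,t')$ from $F_q$ whenever, for some rule $g$ from $p$ to $q$, no $(i,t)\in F_p$ satisfies $(x_i,t)\unrhd(y_j,t')$; use $\rhd$ instead if $g=s$. There are at most $M^2$ deletions. By Lemma~\ref{lem:max} and induction, no element of an admissible measure is ever deleted. If some $F_p$ becomes empty, there is no admissible measure. Otherwise the final $F$ is admissible, again by Lemma~\ref{lem:max}.

For the type $\ms$, run the loop of Sect.~\ref{sec:lp}. Call a solution of the initial system $E$ \emph{good} if it satisfies all the implications (\ref{eq:imp}). The solutions of the current system are closed under sums and positive scaling. An optimal solution in step 1 is therefore positive on every unknown that is positive in any solution.

We claim that every good solution satisfies the current system. Suppose this holds before step 2 adds $d^g_y=0$. The unknowns $r^g_x$ with $x\rhd y$ vanish in the optimal solution, hence in all solutions of the current system, hence in all good solutions. By (\ref{eq:imp}), $d^g_y$ vanishes in all good solutions, which proves the claim.

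Each equation is added at most once, so the loop solves at most $mn+1$ LPs. It returns a good solution that is positive wherever any good solution is. Each LP can be solved in polynomial time with a rational solution of polynomial length \cite{Sch86}, and clearing denominators keeps the length polynomial.

By Lemmas~\ref{lem:tags} and~\ref{lem:cover}, an admissible measure gives a good solution whose weights have the same supports, with some $r^s_x>0$ if $s$ is given. Conversely, consider a good integral solution with non-zero weights. By (\ref{eq:flow}) and (\ref{eq:imp}), a positive weight at the target of a rule forces a positive weight at its source. Since $\CC$ is strongly connected, every point has a positive weight, so the weights define a measure. By Lemma~\ref{lem:cover} it falls on $\CC$, and strictly on every rule $g$ with some $r^g_x>0$. Hence the returned solution answers the question for all $s$.
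\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conflicts}]
We first decide whether a set $A$ is grounded at a rule $b$ with source $p$. Let $D$ be the set of positions $j$ of $p$ such that $x_i\unrhd x_j$ in $b$ for some $i\in A$. By Lemma~\ref{lem:max}, a floor of the max form grounds $A$ if and only if $L_p\subseteq D$. A floor of the min form does so if and only if $L_p\cap D\ne\emptyset$.

By duality and by dropping tags, the families $(L_p)_p$ that define floors of the max form are exactly the supports of measures of type min that fall on $\CC^-$. We apply Lemma~\ref{lem:search} with $W_p=D$ and with no restriction at the other points. Similarly, floors of the min form correspond to measures of type max that fall on $\CC^-$. Here we compute the largest supports, with no restriction, and test whether the support at $p$ meets $D$. Neither search uses an LP.

Now fix $b$. For the types min, $\ms$ and $\dms$, let $W_p$ consist of the positions $i$ such that $\{i\}$ is grounded at $b$, and impose no restriction at the other points. For each $s$, the admissible measures of Lemma~\ref{lem:search} are then exactly the witnesses of that type for $(s,b)$. For the type max, apply Lemma~\ref{lem:search} to each $s$ with no restriction. Supersets of grounded sets are grounded, so a witness exists if and only if a measure is returned and its support at $p$ is grounded.

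Do this for every $b$, in both $\CC$ and $\CC^-$. The total number of LPs is at most $4m(mn+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If the algorithm rejects, it has found a strongly connected subsystem without a removable rule. Suppose that it accepts, and let $\CC'$ be any strongly connected subsystem of the input. Some rule of $\CC'$ is eventually deleted. In the first iteration where this happens, $\CC'$ is contained in the chosen SCC. By Lemma~\ref{lem:removable}(3), the deleted rule is removable in $\CC'$. So the input is in MCP.

For each iteration, take the function $\Psi$ of Lemma~\ref{lem:removable}(2), extended by a constant outside the chosen SCC $\CC$. A run of the current system that begins and ends with a rule of $\CC$ stays in $\CC$. Hence the rules deleted in this iteration are $\Psi$-anchors of the current system. The rules left at the end lie on no cycle, so they are vacuously anchors of a constant function. An anchor remains an anchor when other rules are deleted. These functions therefore form a ranking structure, with the disjoint union of their ranges as a common codomain.

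There are at most $m$ iterations, so the bounds follow from Lemma~\ref{lem:conflicts} and the description of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts 1 and 3 follow from Theorem~\ref{thm:alg}. For part 2, let $\GG$ be in MCNP and let $\CC\subseteq\GG$ be strongly connected. In a deletion sequence as in Def.~\ref{def:mcnp}, consider the first stage that deletes a rule $g\in\CC$. The system at that stage contains $\CC$, so $g$ is an MCNP-anchor of $\CC$. By Lemma~\ref{lem:removable}(1), it is removable in $\CC$. Thus $\GG$ is in MCP. The inclusion is proper because system (\ref{eq:example}) is in MCP but not in MCNP, as shown in the proof of Theorem~\ref{thm:nphard} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scnp}]
Add a position $o$ to each point. To each rule, add the constraints $o'\ge o$ and $x\ge o$ for all source variables $x$, where $o'$ is the target copy of $o$. Run the Main Algorithm on the result. A run over the natural numbers extends to the new system with $o=0$, so acceptance implies termination.

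Suppose that the input is in SCNP, and let $\CC$ be strongly connected. Take the first mapping in the sequence under which some rule $s\in\CC$ falls strictly. All rules of $\CC$ fall weakly under it. Since $s$ lies on a cycle, this mapping cannot assign constants. SCNP allows empty multisets, which are least for max and $\ms$ and greatest for min and $\dms$. An empty multiset at one point of $\CC$ would thus force empty multisets at all its points, contradicting strictness. So the mapping is a measure on $\CC$. The floor $o$ grounds every non-empty set, and hence $(s,s)$ is a conflict. Then $R_\CC(s)$ contains $s$ and is a cut for $s$, which makes $s$ removable.
\end{proof}

\subsection*{Extensions and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:nphard}]
We reduce from the NP-complete problem Set Splitting \cite{GJ79}. Given a non-empty family $\mathcal A$ of subsets of a finite set, it asks for two disjoint sets $I,J$ that both meet every $A\in\mathcal A$. We may assume that all members of $\mathcal A$ have at least two elements. By adding a set of two fresh elements, we may also assume that $\bigcap\mathcal A=\emptyset$. Let $\GG$ have positions $h_i,l_i$ for each element $i$, and the rule $g_A$ of (\ref{eq:example}) for each $A\in\mathcal A$. The constraint graph of $g_A$ has no path of length two. So $g_A$ is satisfiable and entails no inequality between distinct variables other than those listed.

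For every $i$, the function $\max_{k\ne i}l_k$ is a floor, because every $A$ contains some $k\ne i$. It grounds $\{h_i\}$ at every rule. The measure of type min consisting of all the $h_i$ falls strictly on every rule. Thus all pairs are conflicts in every subsystem, and $\GG$ is in MCP.

If $I,J$ exist, take $H=\{h_i\mid i\in I\}$ of type min and $L=\{l_k\mid k\in J\}$ of type max, with all tags $0$. Every rule is strictly oriented and bounded, so $\GG$ is in MCNP.

Conversely, let $\GG$ be in MCNP. The first deletion provides a level mapping $(H,L)$ that orients all rules and makes some rule bounded. The only target variables of $g_A$ that lie below a source variable are the $h'_k$ with $k\in A$. If $H$ had type max or $\ms$, Lemma~\ref{lem:max}(1) applied to $H^*$ would give $\supp H\subseteq\{h_k\mid k\in A\}$ for every $A$. This contradicts $\bigcap\mathcal A=\emptyset$. So $H$ has type min or $\dms$. Lemma~\ref{lem:max}(2) then shows that $\supp H=\{h_i\mid i\in I\}$ for a set $I$ that meets every $A$. Symmetrically, $L$ has type max or $\ms$, and $\supp L=\{l_k\mid k\in J\}$ for a set $J$ that meets every $A$. For these types, boundedness means that $\min H\ge\max L$ is entailed. Hence $h_i\unrhd l_k$ for all $i\in I$ and $k\in J$, so $I\cap J=\emptyset$.

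System (\ref{eq:example}) is the instance $\mathcal A=\{\{1,2\},\{1,3\},\{2,3\}\}$, which cannot be split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For the upper bound, we may assume $k\le N$. There are $N^{O(k)}$ terms. An inequality between two terms involves at most $2k$ variables. Whether it is entailed can be decided by testing each of the at most $(2k)^{2k}$ weak orderings of these variables for consistency with $\pi$. So $\GG^{(k)}$ can be built in time $N^{O(k)}$, and we run the Main Algorithm on it. Every run of $\GG$ induces a run of $\GG^{(k)}$, so the claim follows from Theorem~\ref{thm:main}.

For the lower bounds we reduce from $k$-Clique. This problem is NP-complete and, under ETH, cannot be solved in time $f(k)\ell^{o(k)}$ on graphs with $\ell$ vertices \cite{CHKX06}. We simulate a counter by size-change graphs, as in the simulation of Boolean programs in \cite{LJB01}. The counter enumerates candidate cliques, in the spirit of the hardness proof for short invariants in \cite{FISS20}.

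\emph{Construction.} Let the graph have vertices $1,\dots,\ell$, where $2\le k\le\ell$. The system has one point, with positions $V\cup\{o\}$, where
\[
 V=\{z\}\cup\{x_{i,a}\mid 1\le i\le k,\ 1\le a\le\ell\}.
\]
The position $x_{i,a}$ stands for ``digit $i$ of the counter is $a$''. A rule $g$ is specified by a set of arcs $u\to v$ on $V$. Its constraints are $u>v'$ for each arc, $u\ge o$ for each $u\in V$, and $o'\ge o$. Let $\post_g(X)$ be the set of heads of arcs leaving $X\subseteq V$.

The \emph{reset} rule has the arcs $u\to x_{i,1}$ for all $u\in V$ and all $i$. There is also a \emph{counting} rule for each choice of the following data:
\begin{itemize}
\item indices $i_1<i_2$, and vertices $a_1,a_2$ that are equal or non-adjacent;
\item an index $j\in\{0,\dots,k\}$ and, if $j\ge1$, a value $c\in\{1,\dots,\ell-1\}$.
\end{itemize}
This rule \emph{asserts} that digit $i_1$ is $a_1$, that digit $i_2$ is $a_2$, that digit $j$ is $c$ (if $j\ge1$), and that every digit $i>j$ is $\ell$. Its arcs are:
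\begin{itemize}
\item $z\to z$, and $x_{i,a}\to z$ whenever the rule asserts a value other than $a$ for digit $i$;
\item $x_{i,a}\to x_{i,a}$ for all $i<j$ and all $a$;
\item if $j\ge1$, the arcs $u\to x_{j,c+1}$ and $u\to x_{i,1}$, for all $u\in V$ and all $i>j$.
\end{itemize}
The system has size polynomial in $\ell$. For a tuple $\beta$ of at most $k$ vertices, write $X_\beta=\{x_{i,\beta_i}\mid i\le|\beta|\}$.

\emph{If there is no $k$-clique, the system does not terminate.} Every $k$-tuple $\beta$ has two entries that are equal or non-adjacent. Let $j$ be the last index with $\beta_j<\ell$, or $0$ if there is none, and let $c=\beta_j$ if $j\ge1$. These data give a counting rule $g_\beta$ all of whose assertions are true of $\beta$. Then $\post_{g_\beta}(X_\beta)=X_{\beta^+}$, where $\beta^+$ is the lexicographic successor of $\beta$. For the last tuple, the image is empty.

Let $\omega$ be the word consisting of the reset rule followed by all the $g_\beta$ in lexicographic order. The successive images of $V$ along $\omega$ end with $\emptyset$. Form the infinite layered graph of the arcs along $\omega\omega\cdots$. No path crosses a whole copy of $\omega$, so all paths have length less than $2|\omega|$. Give each node the length of the longest path starting at it, and put $o=0$ throughout. This is an infinite run.

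\emph{If $\alpha=(\alpha_1,\dots,\alpha_k)$ is a clique, the system is in $\mathrm{MCNP}_k$.} Let $\mathcal X$ consist of $\{z\}$, $X_\alpha$, and all sets $X_{(\alpha_1,\dots,\alpha_{i-1},a)}$ with $1\le i\le k$ and $a<\alpha_i$. For every $k$-tuple $\gamma$ that is lexicographically at most $\alpha$, the set $X_\gamma$ contains a member of $\mathcal X$. We claim that $\post_g(X)$ contains a member of $\mathcal X$, for every rule $g$ and every $X\in\mathcal X$.

For the reset rule, the image is $X_{(1,\dots,1)}$. Let $g$ be a counting rule. The image of $\{z\}$ contains $z$. So does the image of $X_\alpha$, since $\alpha_{i_1}$ and $\alpha_{i_2}$ are adjacent and thus contradict an assertion. Finally, let $X=X_{(\alpha_1,\dots,\alpha_{i-1},a)}$ with $a<\alpha_i$.
\begin{itemize}
\item If $j>i$, the image contains $X$.
\item If $j<i$, or if $j=i$ and $c\ne a$, then $g$ asserts a value other than $a$ for digit $i$; in the first case this is because $a<\ell$. So the image contains $z$.
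\item If $j=i$ and $c=a$, the image contains $X_\gamma$ for $\gamma=(\alpha_1,\dots,\alpha_{i-1},a+1,1,\dots,1)$, which is lexicographically at most $\alpha$.
\end{itemize}
This proves the claim.

If $Y\subseteq\post_g(X)$, then $g$ entails that $\max X$ in the source exceeds $\max Y$ in the target. In $\GG^{(k)}$, take $H=\{\max X\mid X\in\mathcal X\}$ and $L=\{o\}$, both of type min. By the claim, every rule is strictly oriented. Every rule is also bounded, because it entails $\max X\ge o$. So the system is in $\mathrm{MCNP}_k$, and $|\mathcal X|\le|V|\le N$.

An algorithm as in the theorem therefore decides $k$-Clique, which gives both lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We adapt the usual reduction to paths that avoid forbidden pairs \cite{GMO76}. Take a CNF formula with non-empty clauses $C_0,\dots,C_{r-1}$. The system has points $p_0,\dots,p_{r-1}$, each with positions $h_v,l_v$ for every Boolean variable $v$. For each literal of $C_j$ there is a rule from $p_j$ to $p_{(j+1)\bmod r}$. It contains $h_v\ge h'_v$ and $l'_v\ge l_v$ for all $v$. In addition, it contains $h_v>h'_v$ if the literal is $v$, and $h_v\ge l_v$ if the literal is $\neg v$.

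Suppose that the formula is satisfiable, and fix a satisfying assignment. Choose a true literal in each clause and repeat the resulting cycle forever. At time $t$, let $l_v=0$ for all $v$, let $h_v=-t$ for true $v$, and let $h_v=0$ for false $v$. This is an infinite run.

Suppose that the formula is unsatisfiable. A strongly connected subsystem contains a rule for every clause, so it contains rules for both $v$ and $\neg v$, for some $v$. The level mapping $(\{h_v\},\{l_v\})$, with both types min, orients all rules. It orients the rule for $v$ strictly and makes the rule for $\neg v$ bounded. So the system is provable by splitting.

An algorithm as in the theorem would thus decide satisfiability in polynomial time.
\end{proof}

\end{document}
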